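\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,url,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\dis}[1]{\mathrm{Dis}(#1)}
\newcommand{\lmlt}[1]{\mathrm{LMlt}(#1)}

\numberwithin{equation}{section}

\begin{document}

\title{Affine meshes from right translations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Jedli\v cka, Pilitowska, Stanovsk\'y and Zamojska-Dzienio that the medial quandles are exactly the sums of indecomposable affine meshes. The mesh is read off from the right translations, which are endomorphisms and therefore affine on every orbit.
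\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{quandle} is a non-empty set $Q$ with a binary operation such that
\begin{itemize}
\item $xx=x$ for all $x$ (\emph{idempotence}),
\item $x(yz)=(xy)(xz)$ for all $x,y,z$ (\emph{left distributivity}),
\item each of the mappings $L_a\colon x\mapsto ax$ is a permutation of $Q$.
\end{itemize}
It is \emph{medial} if it also satisfies the identity
$$(xy)(uv)=(xu)(yv).$$
An abelian group $A$ with an automorphism $f$ gives the standard example, the \emph{affine quandle} $\Aff(A,f)$ with product $(1-f)(x)+f(y)$.

Jedli\v cka, Pilitowska, Stanovsk\'y and Zamojska-Dzienio \cite[Theorem 3.14]{JPSZ} described all medial quandles. The orbits are abelian groups $A_i$, and the product of $a\in A_i$ and $b\in A_j$ is
$$c_{i,j}+\varphi_{i,j}(a)+(1-\varphi_{j,j})(b),$$
where the constants $c_{i,j}$ and the homomorphisms $\varphi_{i,j}$ satisfy four axioms (M1)--(M4) and a generation condition. Such a system is called an \emph{indecomposable affine mesh}. The 2-reductive and involutory cases had been treated earlier in \cite{RR} and \cite{R}. Later work on meshes \cite{BCW,JPSZ2,JPZ,JS} quotes the theorem from \cite{JPSZ}, and Traldi \cite{T4,T5} has recast the theory in terms of $\Z[t,t^{-1}]$-modules for the study of links. The purpose of this note is a simpler proof of the full theorem, stated below as Theorem~\ref{thm:main}.

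The proof in \cite{JPSZ} expresses the mappings $\varphi_{i,j}$ through commutators of permutations. Additivity of $\varphi_{i,j}$ and the axioms (M1), (M3), (M4) then take one commutator calculation each, and (M1) also uses a lemma on moving the zero of an orbit. For the converse, both sides of the medial law are expanded over four orbits. We replace these steps by two observations.

The first is that homomorphisms of medial quandles are affine on orbits, and that this can be seen before any formula for the product is known (Lemma~\ref{lem:affine}). The right translations $x\mapsto xe$ are endomorphisms, so they have linear parts and constant terms. These are the $\varphi_{i,j}$ and the $c_{i,j}$.

The second is that (M3) and (M4) say precisely that the right translations by the zeros of the groups $A_i$ are endomorphisms. One expansion in two variables therefore shows that the axioms are necessary as well as sufficient (Lemma~\ref{lem:axioms}). The same lemma serves both directions of the theorem, and the axioms need no separate verification for the mesh of a given quandle. No commutators or module structure appear.

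Several ingredients are not new. The facts about the displacement group go back to Joyce \cite{J1,J2}; see \cite[Proposition 2.1]{JPSZ}. The group structure on an orbit is that of \cite[Definition 3.1]{JPSZ}, where it is traced to Kepka, and the last paragraph of the proof of Theorem~\ref{thm:main} is the argument of \cite[Lemma 3.10]{JPSZ}. Recovering the coefficients of an operation from its translations is familiar from the Toyoda--Murdoch--Bruck theorem on medial quasigroups; see \cite{S}. The conclusion of Lemma~\ref{lem:affine} is also known, for isomorphisms from \cite[Theorem 4.2]{JPSZ} and for homomorphisms from Bonatto, Crans and Whitney \cite[Section 3.2]{BCW}. Both papers deduce it from the mesh representation. The simplification comes from proving it first and deducing the representation from it.

\subsection*{Contents}
Section~\ref{sec:groups} turns the orbits into groups and shows that homomorphisms are affine. Section~\ref{sec:meshes} interprets the mesh axioms and proves the theorem. These two sections rely on no outside result. In Section~\ref{sec:hom}, which is not needed for the proof, the isomorphism theorem of \cite{JPSZ} is obtained as a by-product.

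\subsection*{Notation and terminology}
A \emph{binary algebra} is a non-empty set with a binary operation. Nothing is assumed to be finite. Mappings are composed from right to left, and $1$ is the identity mapping. A mapping $h$ between abelian groups is \emph{affine} if $x\mapsto h(x)-h(0)$ is a group homomorphism. We write $R_e(x)=xe$ for the \emph{right translation} by $e$. In an idempotent medial binary algebra, $R_e$ is an endomorphism, because
\begin{equation}\label{eq:right}
(xy)e=(xy)(ee)=(xe)(ye).
\end{equation}

\section{Orbit groups}\label{sec:groups}

The \emph{multiplication group} and the \emph{displacement group} of a quandle $Q$ are
$$\lmlt Q=\langle L_a: a\in Q\rangle,\qquad \dis Q=\langle L_aL_b^{-1}: a,b\in Q\rangle.$$
Since $ax=L_aL_x^{-1}(x)$, the elements $x$ and $ax$ always lie in one orbit of the subgroup $\dis Q$. Hence the two groups have the same orbits. These are the \emph{orbits of $Q$}, and the one containing $e$ is denoted by $Qe$.

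\begin{lemma}\label{lem:group}
Let $e$ be an element of a medial quandle $Q$. The orbit $Qe$ has a unique structure of an abelian group with zero $e$ such that
\begin{equation}\label{eq:shift}
\alpha(x)=\alpha(e)+x\qquad(\alpha\in\dis Q,\ x\in Qe).
\end{equation}
This group is generated by the elements $ae$ with $a\in Q$, and
\begin{equation}\label{eq:product}
ab=ae-be+b\qquad(a\in Q,\ b\in Qe).
\end{equation}
\end{lemma}

\begin{proof}
Put $T_a=L_aL_e^{-1}$. These permutations generate $\dis Q$, as $T_aT_b^{-1}=L_aL_b^{-1}$. Left distributivity gives $L_{ea}=L_eL_aL_e^{-1}$, and so
$$L_{ea}L_b=L_e\,T_aT_b\,L_e.$$
By mediality, the left-hand side is symmetric in $a$ and $b$. Hence $\dis Q$ is abelian.

The mapping $\alpha\mapsto\alpha(e)$ identifies $Qe$ with the quotient of $\dis Q$ by the stabilizer of $e$. The resulting addition is $\alpha(e)+\beta(e)=\alpha\beta(e)$, which is exactly what \eqref{eq:shift} prescribes. The generator $T_a$ is sent to $ae$. Thus the elements $ae$ generate $Qe$, and $ab=T_aT_b^{-1}(b)=ae-be+b$.
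\end{proof}

We call $Qe$ with this addition the \emph{orbit group} with zero $e$.

\begin{lemma}\label{lem:affine}
Let $h\colon Q\to Q'$ be a homomorphism of medial quandles. Then $h$ maps each orbit $A$ of $Q$ into an orbit $A'$ of $Q'$. For any choice of zeros $0\in A$ and $0'\in A'$, the restriction $A\to A'$ is an affine mapping of the orbit groups.
\end{lemma}

\begin{proof}
We have $hL_a=L_{h(a)}h$, hence also $hL_a^{-1}=L_{h(a)}^{-1}h$. So for every $\alpha\in\dis Q$ there is some $\alpha'\in\dis{Q'}$ with $h\alpha=\alpha'h$, which proves the first claim. Given $u\in A$, choose $\alpha$ with $\alpha(0)=u$. By \eqref{eq:shift}, the equality $h\alpha=\alpha'h$ reads
$$h(u+x)=\alpha'(0')+h(x)\qquad(x\in A).$$
Subtracting the case $x=0$, we get $h(u+x)-h(u)=h(x)-h(0)$. Thus $h$ is affine on $A$.
\end{proof}

\section{Affine meshes}\label{sec:meshes}

The following notions come from \cite{JPSZ}. The only change is that we form the sum before imposing the axioms.

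\begin{de}
A \emph{premesh} $(A_i;\varphi_{i,j};c_{i,j})$ over a non-empty set $I$ consists of abelian groups $A_i$, homomorphisms $\varphi_{i,j}\colon A_i\to A_j$ and elements $c_{i,j}\in A_j$, for $i,j\in I$. Its \emph{sum} is the disjoint union of the sets $A_i$ with the product
\begin{equation}\label{eq:sum}
ab=c_{i,j}+\varphi_{i,j}(a)+(1-\varphi_{j,j})(b)\qquad(a\in A_i,\ b\in A_j).
\end{equation}
The zero of $A_i$ is denoted by $0_i$.
\end{de}

\begin{de}
An \emph{affine mesh} is a premesh in which, for all $i,j,j',k\in I$,
\begin{enumerate}
\item[(M1)] $1-\varphi_{i,i}$ is bijective;
\item[(M2)] $c_{i,i}=0_i$;
\item[(M3)] $\varphi_{j,k}\varphi_{i,j}=\varphi_{j',k}\varphi_{i,j'}$;
\item[(M4)] $\varphi_{j,k}(c_{i,j})=\varphi_{k,k}(c_{i,k}-c_{j,k})$.
\end{enumerate}
It is \emph{indecomposable} if each $A_j$ is generated by the elements $c_{i,j}+\varphi_{i,j}(a)$ with $i\in I$ and $a\in A_i$, that is, by the products $a0_j$ in the sum.
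\end{de}

\begin{lemma}\label{lem:axioms}
The sum of a premesh is a medial quandle if and only if the premesh is an affine mesh.
\end{lemma}

\begin{proof}
For $a\in A_i$ we have $aa=c_{i,i}+a$, so idempotence is equivalent to (M2). The mapping $L_a$ sends each $A_j$ into itself, acting as $1-\varphi_{j,j}$ plus a constant, so bijectivity of the mappings $L_a$ is equivalent to (M1). Assume (M1) and (M2) from now on. Mediality then implies left distributivity, since $x(yz)=(xx)(yz)=(xy)(xz)$. It remains to show that mediality is equivalent to (M3) and (M4). We show that both are equivalent to the condition
\begin{equation}\label{eq:endo}
(ab)0_k=(a0_k)(b0_k)\qquad\text{for all }a,b\text{ and all }k\in I.
\end{equation}
For a given $k$, write $r=R_{0_k}$ and $p=\varphi_{k,k}$. Then \eqref{eq:endo} reads $r(ab)=p(r(a))+(1-p)(r(b))$.

Mediality implies \eqref{eq:endo} by \eqref{eq:right}. Conversely, assume \eqref{eq:endo}. Since $av=r(a)+(1-p)(v)$ for every $a$ and every $v\in A_k$, we get
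$$(xy)(uv)=r(xy)+(1-p)(uv)=p(r(x))+(1-p)\bigl(r(y)+r(u)\bigr)+(1-p)^2(v)$$
for all $x,y,u$ and all $v\in A_k$. This is symmetric in $y$ and $u$, so the sum is medial.

Next, let $a\in A_i$ and $b\in A_j$. Using $r(a)=c_{i,k}+\varphi_{i,k}(a)$, and likewise for $b,ab\in A_j$, we find that the difference of the two sides of \eqref{eq:endo} is
$$\bigl(\varphi_{j,k}(c_{i,j})-p(c_{i,k}-c_{j,k})\bigr)
+\bigl(\varphi_{j,k}\varphi_{i,j}-p\varphi_{i,k}\bigr)(a)
-\bigl(\varphi_{j,k}\varphi_{j,j}-p\varphi_{j,k}\bigr)(b).$$
So \eqref{eq:endo} holds if and only if the three brackets vanish for all $i,j,k$. For the first bracket, this is (M4). For the second, it is (M3) with $j'=k$, which is equivalent to (M3). The third bracket is the case $i=j$ of the second.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.14]{JPSZ}}]\label{thm:main}
The medial quandles are exactly the sums of indecomposable affine meshes. In any such sum, the groups $A_i$ of the mesh are the orbits.
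\end{theorem}

\begin{proof}
Let $Q$ be a medial quandle with orbits $A_i$, $i\in I$. Choose $0_i\in A_i$ and regard $A_i$ as the orbit group with this zero. The right translation $R_{0_j}$ is an endomorphism of $Q$ by \eqref{eq:right}, and its values lie in $A_j$. By Lemma~\ref{lem:affine}, there are homomorphisms $\varphi_{i,j}\colon A_i\to A_j$ and elements $c_{i,j}\in A_j$ such that
$$a0_j=c_{i,j}+\varphi_{i,j}(a)\qquad(a\in A_i).$$
In particular $c_{j,j}=0_j0_j=0_j$. For $a\in A_i$ and $b\in A_j$, formula \eqref{eq:product} now gives
$$ab=a0_j-b0_j+b=c_{i,j}+\varphi_{i,j}(a)+(1-\varphi_{j,j})(b).$$
Thus $Q$ is the sum of a premesh. This premesh is an affine mesh by Lemma~\ref{lem:axioms}. It is indecomposable because the elements $a0_j$ generate $A_j$, by Lemma~\ref{lem:group}.

Conversely, the sum of an indecomposable affine mesh is a medial quandle by Lemma~\ref{lem:axioms}. Every $L_a$ permutes each $A_j$, and by \eqref{eq:sum} and (M2),
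\begin{equation}\label{eq:translation}
L_aL_{0_j}^{-1}(x)=a0_j+x\qquad(x\in A_j).
\end{equation}
As the elements $a0_j$ generate $A_j$, the set $A_j$ is a single orbit.
\end{proof}

\begin{example}
In $\Aff(\Z,-1)$ the product is $2a-b$, and the displacements are the shifts by even integers. The orbits are $A_i=i+2\Z$ for $i=0,1$. Take $0_i=i$, and identify the orbit group $A_i$ with $\Z$ by $i+2n\mapsto n$. The right translation by $0_j$ sends $i+2n$ to $j+2(i-j+2n)$. Hence $c_{i,j}=i-j$ and $\varphi_{i,j}(n)=2n$.
\end{example}

\begin{remark}
The proof yields $c_{i,j}=0_i0_j$ and $\varphi_{i,j}(a)=a0_j-0_i0_j$, so the mesh obtained is the canonical mesh of \cite{JPSZ}. In the involutory case, the affine mappings $a\mapsto a0_j$ are the parameters of the representation in \cite{R}; see \cite[Section 7]{JPSZ}. Taking $i=j$ in \eqref{eq:sum} shows that the orbit $A_i$ is the affine quandle $\Aff(A_i,1-\varphi_{i,i})$, which recovers \cite[Proposition 3.3]{JPSZ}.
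\end{remark}

\section{Homomorphisms}\label{sec:hom}

Lemma~\ref{lem:affine} also supplies the main step of the isomorphism theorem \cite[Theorem 4.2]{JPSZ} and of its extension to homomorphisms \cite[Section 3.2]{BCW}.

\begin{corollary}
Let $Q$ and $Q'$ be the sums of indecomposable affine meshes $(A_i;\varphi_{i,j};c_{i,j})$ over $I$ and $(A'_i;\varphi'_{i,j};c'_{i,j})$ over $I'$. The homomorphisms $Q\to Q'$ are exactly the mappings
\begin{equation}\label{eq:hom}
h(a)=\psi_i(a)+d_i\qquad(a\in A_i),
\end{equation}
where $\pi\colon I\to I'$ is a mapping, $\psi_i\colon A_i\to A'_{\pi i}$ are group homomorphisms, $d_i\in A'_{\pi i}$, and, for all $i,j\in I$,
\begin{enumerate}
\item[(H1)] $\psi_j\varphi_{i,j}=\varphi'_{\pi i,\pi j}\psi_i$;
\item[(H2)] $\psi_j(c_{i,j})=c'_{\pi i,\pi j}+\varphi'_{\pi i,\pi j}(d_i)-\varphi'_{\pi j,\pi j}(d_j)$.
\end{enumerate}
Such an $h$ is an isomorphism if and only if $\pi$ and all $\psi_i$ are bijective.
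\end{corollary}

\begin{proof}
By \eqref{eq:translation}, the generators $L_aL_{0_j}^{-1}$ of $\dis Q$ act on $A_j$ by adding constants. So the given addition on $A_j$ satisfies \eqref{eq:shift}, and $A_j$ is the orbit group with zero $0_j$. The same holds in $Q'$. By Lemma~\ref{lem:affine}, every homomorphism has the form \eqref{eq:hom}.

For any $h$ of this form, and for $a\in A_i$, $b\in A_j$, the difference $h(ab)-h(a)h(b)$ equals
\begin{multline*}
\bigl(\psi_j(c_{i,j})-c'_{\pi i,\pi j}-\varphi'_{\pi i,\pi j}(d_i)+\varphi'_{\pi j,\pi j}(d_j)\bigr)\\
+\bigl(\psi_j\varphi_{i,j}-\varphi'_{\pi i,\pi j}\psi_i\bigr)(a)
-\bigl(\psi_j\varphi_{j,j}-\varphi'_{\pi j,\pi j}\psi_j\bigr)(b).
\end{multline*}
It vanishes for all $i,j,a,b$ if and only if (H1) and (H2) hold. Finally, an isomorphism maps orbits bijectively onto orbits, so its $\pi$ and $\psi_i$ are bijective. The converse is clear from \eqref{eq:hom}.
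\end{proof}

\begin{remark}
The right translation $R_{0_k}$ has the form \eqref{eq:hom} with $\pi i=k$, $\psi_i=\varphi_{i,k}$ and $d_i=c_{i,k}$. For these data, (H1) is (M3) with $j'=k$, and (H2) is (M4). So the last two axioms of an affine mesh are special cases of the two conditions describing homomorphisms.
\end{remark}

\end{document}
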